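# Nilpotent Orbits and the Number of Singular Points of a Variation of Hodge Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an integral variation of Hodge structure on a disc of small Hodge area has a bounded number of singular points, provided that its lattice does not degenerate along the boundary of the disc. The Hodge numbers are arbitrary and the singular points may collide in any manner. It follows that on a compact curve the Griffiths height bounds the bad reduction, unless the curvature concentrates at a point or the period map tends to infinity.

## §1. Introduction

Let $C$ be a compact Riemann surface and $S\subset C$ a finite set. Let $\mathcal V$ be an integral, polarized variation of Hodge structure on $C-S$ whose local monodromies are unipotent and non-trivial. The *Griffiths height* $h(\mathcal V)$ is the degree of the canonical extension of $\bigotimes_p\det\mathcal F^p$. Up to a constant factor, it is the area of the period map [G].

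The Arakelov inequality [P] bounds $h(\mathcal V)$ in terms of $|S|$, and Deligne's finiteness theorem [D] applies once $S$ is fixed. In the opposite direction, Kato [K1] conjectured that a number field carries only finitely many semistable motives of given type and bounded height. In particular, the height should bound the bad reduction. In the dictionary of [K2], this becomes the following problem.

**Problem 1.1.** Is $|S|$ bounded in terms of $C$, the Hodge numbers and $h(\mathcal V)$?

For elliptic curves, the discriminant gives $|S|\le 12h$. For abelian varieties one uses a projective compactification of the moduli space. Non-classical period spaces, however, are not algebraic [GRT], and the projective completions of [PC] are attached to one period map at a time. The finiteness theorem of Engel and Tayou [ET] lets the complex structure vary, but fixes the topology. I know of no result in the literature which, for a general period domain, prevents arbitrarily many singular points from coalescing at a single point.

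In this article we solve the local form of Problem (1.1) for every period domain. Call the size of the Harder–Narasimhan polygon of the lattice, measured in the Hodge metric, its *depth* (cf. §2). We prove:

- (a) On a disc of small area whose boundary has bounded depth, the number of singular points is bounded, and the local monodromies lie in finitely many conjugacy classes [Theorem (3.1)].
- (b) Along a sequence of variations on $C$ with bounded height and $|S|\to\infty$, either a definite amount of area concentrates at a point, or the mean depth tends to infinity [Corollary (3.3)].

We do not exclude the two alternatives in (b), so Problem (1.1) in its unrestricted form is not settled here. The bounds obtained are not effective.

To see what is involved in (a), let $B$ be a Blaschke product of degree $k$ with simple zeros, and consider the period map of weight one
$$\tau(s)=\frac{ik}{c}+\frac1{2\pi i}\log B(s).$$
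It has hyperbolic area $c$ and $k$ singular points, while the depth of its boundary grows like $\log k$. Multiplying $\tau$ by $c/k$ brings the boundary back to $\operatorname{Im}\tau=1$, but destroys the lattice. Thus both the lattice and the bound on the depth are needed.

The proof follows the surface from the boundary toward the singular points. A region of small area is a tree of thin tubes (§4). Along these tubes, a suitable power of the covolume of a flag is superharmonic up to a summable error. Together with the integrality of a determinant, this forces each tube to settle onto an $\mathrm{SL}_2$-orbit (§5). A tube may branch again after a very long stretch. In §6–7 we describe the lattice at the end of such a stretch, and in §8 we show that the process stops.

## §2. Preliminary Remarks

Fix a period domain $\mathcal D$ of polarized Hodge structures on a real vector space $V$ of dimension $n$, with group $G$ and real Lie algebra $\mathfrak g$. Unless stated otherwise, $c$, $C$ and the constants implied by $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $\mathcal D$.

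By a *variation* we mean a real polarized variation of type $\mathcal D$ with a flat lattice $\Lambda$, defined away from a finite set $S$, with unipotent, non-trivial monodromy at each point of $S$. We scale $\Lambda$ to have covolume $1$. The polarization need not be integral.

**The Hodge metric.** A point $F\in\mathcal D$ determines an inner product $\langle A,B\rangle=\operatorname{tr}AB^*$ on $\operatorname{End}(V)$. We write $A_+$ for the symmetric part of $A$, and call $A$ *horizontal* if $A\in F^{-1}$. Let $J$ be the skew operator which acts by $i$ on type $(-1,1)$, by $-i$ on type $(1,-1)$, and by $0$ on the other types.

Write the flat connection as $\nabla=\nabla_h+\psi$, where $\nabla_h$ is unitary and $\psi=\theta+\bar\theta$ is the Higgs field plus its conjugate. If $j$ is the complex structure of the curve, then
$$\psi\circ j=J\psi,\qquad d_h\psi=d_h(J\psi)=0,\qquad \nabla_h^2=-\psi\wedge\psi. \tag{2.1}$$

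Lengths, distances and areas refer to the conformal pseudo-metric $|\psi|$. Pairing the curvature of $\nabla_h$ with the Hodge grading gives a constant multiple of the area form. The pseudo-metric has curvature at most $-c$. Hence it obeys the Schwarz lemma, and its density in a holomorphic coordinate is subharmonic. The points of $S$ lie at infinite distance and have neighborhoods of finite area [G], [S].

**Lattices.** The lattice $\Lambda$ has a canonical filtration [Gr] whose graded pieces have decreasing slopes $-\log(\text{covolume})/\text{rank}$. Let $a$ be the symmetric operator which splits this filtration and has the slopes as eigenvalues. The *depth* is $|a|$. We use two standard facts.

- (L1) Along a path of length $\ell$, the eigenvalues of $a$ move by $O(\ell)$. A step of the filtration at which they jump by more than $C\ell$ remains a step.
- (L2) An endomorphism of $\Lambda$ of norm at most $e^{-f}$ raises slopes by at least $f$.

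Logarithms of unipotent elements of $GL(\Lambda)$ have bounded denominators, so (L2) applies to them with $f-C$ in place of $f$.

A *weighted flag* consists of nested flat sublattices $L_i$ and numbers $c_i>0$. Let $\pi_i$ be the orthogonal projection onto $L_i\otimes\mathbb R$. Let $\xi$ be the traceless part of $\sum c_i\pi_i$, and put $b=-\sum c_i\log\operatorname{covol}L_i$. Since $\nabla_h\pi_i$ is minus the off-diagonal part of $\psi$, equation (2.1) gives
$$db=\langle\xi,\psi\rangle,\qquad \Delta b=-\langle|\operatorname{ad}\xi|\,\psi,\psi\rangle. \tag{2.2}$$
Quadratic expressions in $\psi$ are summed over an orthonormal frame.

**Definition 2.3.** A *horizontal pair* at $F$ is a pair $(N,H)$ in which $N\in\mathfrak g$ is non-zero and horizontal, $H=2JN_+$, and $[H,N]=2N$.

The skew part of $N$ has type $(0,0)$, so its adjoint action commutes with $J$. It follows that $[N,N^*]=H$. Thus horizontal pairs are the data of $\mathrm{SL}_2$-orbits. Our sign for $H$ is opposite to the usual one: short vectors have positive weight. We recall the following facts from [S] and [CKS, §2–3].

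- (O1) The filtration $F_0=e^{-iN}F$ is $H$-stable. In a tensor space of weight zero, it defines a Hodge structure of weight $-w$ on the $w$-eigenspace of $H$. The mixed Hodge structure $(W(N),F_0)$ is split over $\mathbb R$ and polarized by $N$. Every split polarized mixed Hodge structure arises in this way.
- (O2) Let $A\in\mathfrak g$ be horizontal at $F$, with only $H$-weights $\ge2$. Then $A$ is a $(-1,-1)$-morphism of $(W(N),F)$. By functoriality of the $\delta$-splitting, $A$ has weight $2$ and commutes with $N$.
- (O3) Let $N\in\mathfrak g$ be non-zero, nilpotent and horizontal at $F$, with $e^{iyN}F\in\mathcal D$ for $y\ge0$. Then $(W(N),F)$ is a polarized mixed Hodge structure. If $H\in\mathfrak g$ is the neutral element of any $sl_2$-triple containing $N$, then $y^{-H/2}F$ has a limit $F_0$ as $y\to\infty$, and $(N,H)$ is a horizontal pair at $e^{iN}F_0$.

## §3. The Boundedness Theorem

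**Theorem 3.1.** *There is a number $\epsilon_0>0$, depending only on $\mathcal D$, with the following property. Let $\mathcal V$ be a variation near the closed unit disc $\bar\Delta$, with singular set $S\subset\Delta$. Suppose that $\Delta$ has area at most $\epsilon_0$ and that the depth is at most $R$ on $\partial\Delta$. Then:*

- *(a) $|S|$ is bounded in terms of $\mathcal D$ and $R$;*
- *(b) the local monodromies belong to a finite set of conjugacy classes of $GL_n(\mathbb Z)$ which depends only on $\mathcal D$ and $R$.*

Note that $\epsilon_0$ does not depend on $R$. The proof occupies §4–8. We first derive the global consequences. Fix a smooth conformal metric on the compact curve $C$. In the rest of this section, balls and means are taken with respect to this metric.

**Theorem 3.2.** *Consider the variations on $C$ of height at most $h$ and mean depth at most $R$, for which every ball of radius $r$ has Hodge area at most $\epsilon_0$. Then $|S|$ is bounded, and the local monodromies lie in a finite set of conjugacy classes, in terms of $\mathcal D$, $C$, $h$, $r$ and $R$.*

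*Proof.* By (L1) and conformal invariance, the Dirichlet integral of the depth is $O(h)$. By the Poincaré inequality, the depth is bounded in $W^{1,2}(C)$.

Shrink $r$ below the injectivity radius, and cover $C$ by a fixed finite set of balls of radius $r/2$. By Fubini's theorem, each is surrounded by a concentric circle of radius less than $r$ which avoids $S$ and on which the $W^{1,2}$-norm of the depth is bounded. The depth is then bounded on that circle. Apply Theorem (3.1) to the enclosed discs. $\square$

**Corollary 3.3.** *Let $\mathcal V_\nu$ be variations on $C$ of bounded height, with $|S_\nu|\to\infty$, whose area measures converge weakly. Then either the limit measure has an atom of mass at least $\epsilon_0$, or the mean depth tends to infinity.*

*Proof.* If there is no such atom, then for some $r>0$ and all large $\nu$, every ball of radius $r$ has area at most $\epsilon_0$. By Theorem (3.2), no subsequence has bounded mean depth. $\square$

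## §4. Small Discs

By a *disc* we mean a closed topological disc $E\subset\bar\Delta$ whose boundary is piecewise smooth and avoids $S$. We denote its area by $\alpha(E)$ and the length of its boundary by $\ell(E)$.

A disc is *small* if both numbers are at most a sufficiently small constant $\epsilon_1$. It is *tight* if it is small, meets $S$, and satisfies $\ell\le\alpha^{2/3}$. We take $\epsilon_0$ much smaller than $\epsilon_1$. Endomorphisms at nearby points are compared by $\nabla_h$-transport.

**Lemma 4.1.** *The boundary monodromy of a small disc is unipotent. Its logarithm satisfies*
$$N(E)=\kappa+\oint_{\partial E}\psi+O(\ell^2),\qquad |\kappa|\lesssim\alpha\lesssim\ell,\qquad\lambda(\kappa)=\alpha,$$
*where $\kappa$ is skew of type $(0,0)$, and $\lambda$ is a fixed multiple of the pairing with the Hodge grading. If $E$ is tight, then $|N(E)|\asymp\alpha$, and $N(E)$ is horizontal up to $O(\alpha^{4/3})$.*

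*Proof.* The holonomy of $\nabla_h$ around a circle shrinking to a point of $S$ tends to $1$. Therefore its holonomy around $\partial E$ is $e^\kappa$, with $|\kappa|$ bounded by the total curvature, which is $O(\alpha)$. Stokes' theorem on the determinants of the Hodge bundles gives $\lambda(\kappa)=\alpha$.

The flat monodromy $T$ differs from $e^\kappa$ by a factor $1+\oint\psi+O(\ell^2)$. It is close to $1$ and has an integral characteristic polynomial, so it is unipotent. Its singular values are $e^{O(\ell)}$ and have product $1$. Hence
$$|T-1|^2=|T|^2-n\lesssim\ell^2. \tag{4.2}$$
This gives $\alpha\lesssim|\kappa|\lesssim\ell$ and the stated expansion. Finally, the symmetric and skew parts of a nilpotent operator have the same norm, so $|N(E)|\lesssim\alpha+\ell^2$. $\square$

Let $E$ be any disc and $d>0$. Apply the coarea formula to a smooth approximation of the distance from $\partial E$, and keep the outermost curves of a suitable level set. We obtain finitely many disjoint discs $E_i$ with the following properties:

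- their boundaries lie at distance between $d$ and $2d$ from $\partial E$;
- they contain $S\cap E$ and every point at distance at least $2d$;
- $\sum\ell(E_i)\lesssim\alpha(E)/d$.

We call this a *$d$-subdivision* of $E$. Given a function $u\ge0$, we may also arrange that $\sum\oint_{\partial E_i}u\lesssim d^{-1}\int_{\mathrm{dist}\le2d}u$.

By Lemma (4.1), a subdivision with $d$ a large constant halves the area. By iteration, the part of $E$ at distance at least $r$ from $\partial E$ has area
$$\lesssim e^{-cr}\alpha(E). \tag{4.3}$$

**Lemma 4.4.** *Let $E$ be a small disc meeting $S$, with area $\alpha$ and boundary length $\ell$. Then $S\cap E$ is covered by disjoint tight discs $E_i\subset E$ whose boundaries are at distance $\asymp\alpha^{1/4}$ from $\partial E$. Moreover,*
$$N(E)=\sum N(E_i)+O\Big((\ell+\alpha^{1/4})\sum\alpha(E_i)\Big),\qquad |N(E)|\asymp\sum\alpha(E_i).$$
*In particular, $N(E)/|N(E)|$ is horizontal up to $O(\ell+\alpha^{1/4})$.*

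*Proof.* Take an $\alpha^{1/4}$-subdivision and discard the discs which miss $S$. A remaining disc which is not tight has area $\lesssim\alpha^{9/8}$. Subdivide it in the same way, using its own area, and continue. The total distance travelled is $O(\alpha^{1/4})$. The process stops, because a fixed neighborhood of each singular point, of positive area, stays inside the discs.

Join $\partial E$ to the curves $\partial E_i$ by a tree of shortest paths in the complement of the $E_i$. The monodromy of $\partial E$ is the product of the monodromies of the $\partial E_i$, transported along paths of length $O(\ell+\alpha^{1/4})$. This gives the first formula. There is no cancellation in the sum, since $\lambda(N(E_i))=\alpha(E_i)(1+O(\alpha^{1/3}))$. $\square$

We now organize the tight discs into a tree. The first generation is obtained by applying Lemma (4.4) to those members of a $1$-subdivision of $\bar\Delta$ which meet $S$.

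Let $d_0$ be a large constant, to be fixed in §5. Given a tight disc $B$ of area $\alpha$, perform $\lceil d_0\alpha^{-1/4}\rceil$ successive $\alpha^{1/4}$-subdivisions. Call $B$ and all the resulting discs *intermediate*. At each level their boundaries have total length $\lesssim\alpha^{3/4}$. Therefore
$$\sum_{E\ \text{intermediate}}\ell(E)^2\lesssim\alpha^{5/4}. \tag{4.5}$$

Let $\Sigma(B)$ be the complement in $B$ of the discs of the last level. The *children* of $B$ are the tight discs which Lemma (4.4) provides inside the discs of the last level. By Lemmas (4.1) and (4.4), the children and $\Sigma(B)$ fill $B$ up to a set of area $O(\alpha^{5/4})$.

## §5. A Monotonicity Formula

Let $B$ be tight. Consider a weighted flag with $|\xi|=1$, defined on the part of $B$ within distance $6d_0$ of $\partial B$. We say that $(\xi,t)$ is *admissible* if, for every small disc $E\subset B$ with boundary in this region, $N(E)$ lies in the sum of the eigenspaces of $\operatorname{ad}\xi$ with eigenvalues $\ge t$.

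Let $\Pi$ be the projection onto the eigenspaces of $|\operatorname{ad}\xi|$ with eigenvalues $\ge t$. Put
$$Y=e^{tb},\qquad \Phi(N)=\langle\xi,JN_+\rangle,\qquad q(X)=\langle|\operatorname{ad}\xi|X,X\rangle-t\langle J\xi,\Pi X\rangle^2. \tag{5.1}$$
Since $|J\xi|\le1$, the form $q$ is non-negative. We write $\Phi(E)$ for $\Phi(N(E))$, and $Y(E)$ for the value of $Y$ at the base point of $\partial E$. By Lemma (4.1), the flux of $b$ into $E$ is $\Phi(E)+O(\ell^2)$.

**Theorem 5.2.** *Let $t_0>0$, and let $d_0$ be large in terms of $t_0$. Let $(\xi,t)$ be admissible with $t\ge t_0$, and let $\alpha=\alpha(B)$ be sufficiently small. Then, with constants depending on $t_0$ and $d_0$:*

*(a) $\Phi(E)\asymp|N(E)|$ for every small disc $E\subset B$ with sufficiently short boundary lying within $3d_0$ of $\partial B$;*

*(b) summing over the children $B'$ of $B$,*
$$Y(B)\Phi(B)\ \ge\ \sum_{B'}Y(B')\Phi(B')+\int_{\Sigma(B)}Y\,q(\psi)-C\,Y(B)\,\alpha^{5/4}.$$

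*Proof.* We first record an estimate. Let $E$ be tight, and let $q'$ be a bounded, Lipschitz field of non-negative quadratic forms. For each $\delta>0$, once $\alpha(E)$ is small,
$$q'(N(E)_+)\ge\delta\,\alpha(E)^2\quad\Longrightarrow\quad\int_{\mathrm{dist}(\cdot,\partial E)\le1}q'(\psi)\ge c(\delta)\,\alpha(E). \tag{5.3}$$
To see this, take an $\eta$-subdivision adapted to $u=q'(\psi)^{1/2}$. Express $N(E)$ through the $N(E_i)$ as in Lemma (4.4), and each $N(E_i)_+$ through $\oint\psi$. By the Cauchy–Schwarz inequality,
$$q'(N(E)_+)^{1/2}\lesssim\eta^{-1}\Big(\alpha(E)\int q'(\psi)\Big)^{1/2}+(\eta^{1/2}+o(1))\,\alpha(E).$$
Choosing $\eta$ small in terms of $\delta$ proves (5.3).

For (a), Lemma (4.4) lets us assume that $E$ is tight. Integrate the inequality $-\Delta b\ge t|\Pi\psi|^2$ over the complement of a $d_0$-subdivision of $E$. Apply (5.3) with $q'=|\Pi\,\cdot|^2$. We obtain
$$\Phi(E)\ge ct_0\,\alpha(E)-C\alpha(E)/d_0-o(\alpha(E)),$$
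where $c$ and $C$ depend only on $\mathcal D$. This gives the lower bound, and the upper bound is clear.

For (b), write $db\circ j=\gamma+\beta$, where
$$\gamma=-\langle J\xi,\Pi\psi\rangle,\qquad\beta=-\langle J\xi,(1-\Pi)\psi\rangle.$$
By admissibility and Lemma (4.1), the period of $\beta$ around an intermediate disc is $O(\ell^2)$. By (2.1), $d\beta$ is bounded by a constant times the area form.

The intermediate discs cut $\Sigma=\Sigma(B)$ into pieces of diameter $O(\alpha^{1/4})$. Replace $Y$ by a constant on each piece, and apply Stokes' theorem and (4.5). This gives $\int_\Sigma Y\,d\beta=O(Y(B)\alpha^{5/4})$. The same estimate holds for $\oint_{\partial\Sigma}Y\beta$, and hence for $\int_\Sigma dY\wedge\beta$. In other words,
$$\int_\Sigma Y\langle\gamma+\beta,\beta\rangle=O(Y(B)\alpha^{5/4}).$$
Since $|db|^2=|\gamma|^2+2\langle\gamma+\beta,\beta\rangle-|\beta|^2$, it follows that
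$$-\frac1t\int_\Sigma\Delta Y=\int_\Sigma Y(-\Delta b-t|db|^2)\ge\int_\Sigma Yq(\psi)-CY(B)\alpha^{5/4}.$$
Green's formula and Lemma (4.4) now give (b). $\square$

**Sequences.** From now on we work with a sequence of variations satisfying the hypotheses of Theorem (3.1), and suppress its index. Limits are taken along a fixed non-principal ultrafilter. A statement is said to hold if it holds for a set of indices in the ultrafilter. Thus a bounded sequence of integers is constant.

A tight disc of generation $k$ has its boundary at bounded depth, and $N\ne0$. Its area is therefore bounded below in terms of $k$ and $R$. Hence each generation has bounded cardinality, and the trees of §4 have a locally finite limit.

**Theorem 5.4.** *Let $B_1\supset B_2\supset\cdots$ be a ray of the limit tree. Then $B_k$ has only one child for all large $k$.*

*Proof.* For each $k$ we first pass to the limit along the ultrafilter. The symbol $o(1)$ then refers to $k\to\infty$.

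Let $\alpha_k=e^{-f_k}$ be the area of $B_k$. Let $a_k$ be the slope operator at its base point, and $A_k=|a_k|$. By (L1), (L2) and (4.3),
$$f_k\asymp A_k\asymp k.$$
Moreover $f_k/A_k\ge2t_0$ for large $k$, where $t_0>0$ depends only on $\mathcal D$, because the rate in (4.3) does not depend on $d_0$. We fix $d_0$ accordingly.

Let $\omega_k$ be the total area of the children of $B_k$ other than $B_{k+1}$. For an admissible pair, put
$$\delta_k=\alpha_k^{-1}\Big(\omega_k+\int_{\Sigma(B_k)}q(\psi)\Big).$$
This is bounded, and Theorem (5.2) gives
$$\log Y\Phi(B_{k+1})\le\log Y\Phi(B_k)-c\delta_k+C\alpha_k^{1/4}. \tag{5.5}$$

*Step 1: the case of equality.* Suppose that $\delta_k\to0$ along a subsequence. After translating by $G$, take limits $N$, $\xi$, $t$ of $N(B_k)/\alpha_k$, $\xi$, $t$. Then $N$ is non-zero and horizontal, and by (5.3)
$$t|N_+|^2\le\langle|\operatorname{ad}\xi|N_+,N_+\rangle=t\langle J\xi,N_+\rangle^2\le t|N_+|^2.$$
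Hence $[\xi,N]=tN$, $|J\xi|=1$, and $N_+$ is proportional to $J\xi$. Since $\Phi(N)>0$, the element $JN_+$ is a positive multiple of $\xi$. Therefore a positive multiple of $N$ forms a horizontal pair with $H=2\xi/t$. There are only finitely many possibilities for the spectrum of such an $H$.

*Step 2: the direction converges.* Keep those steps of the canonical filtration at $\partial B_k$ where the slopes jump by more than $Cd_0$. Weight them by the jumps, and normalize to obtain $\xi_k$. By (L1), (L2) and Lemma (4.4), the pair $(\xi_k,t_k)$ is admissible for some $t_k=f_k/A_k+O(1/k)$.

Near $\partial B_k$ we have $b=\langle\xi_k,a\rangle$ and $a=A_k\xi_k+O(1)$. Hence $b$ increases by $A_{k+1}-A_k+O(1/k)$ between $B_k$ and $B_{k+1}$. Also $\xi_{k+1}-\xi_k=O(1/k)$ at $\partial B_{k+1}$.

Put $g_k=-\log\Phi(B_k)$, computed with $\xi_k$. Then $g_k=f_k+O(1)$, and (5.5) gives
$$g_{k+1}-g_k\ge\frac{g_k}{A_k}(A_{k+1}-A_k)+c\delta_k-\frac Ck.$$
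Consequently,
$$\log\frac{g_{k+1}}{A_{k+1}}\ge\log\frac{g_k}{A_k}+\frac{c\delta_k}k-\frac C{k^2}.$$
Since $g_k/A_k$ is bounded, it converges, and $\sum\delta_k/k<\infty$.

The spectrum of $a_k/A_k$ moves by $O(1/k)$ at each step. By Step 1, $\delta_k$ is bounded below while this spectrum stays away from a fixed finite set. An excursion away from that set lasts for $\gtrsim k$ steps, so there are only finitely many excursions of any given size. Thus the spectrum of $2a_k/f_k$ converges to that of a neutral element $H$.

*Step 3: a determinant is bounded.* By (L1), the steps of the canonical filtration which correspond to the eigenvalues of $H$ are eventually independent of $k$. Weight this flag by those eigenvalues. They are integers, so (L2) shows that $\xi=H/|H|$ and $t=2/|H|$ are admissible for large $k$. We use this pair for the rest of the proof.

For an operator $N$ which raises weights by at least $2$, define
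$$p(N)=\prod_{w>0}\det\big(N^w:Gr_{-w}\to Gr_w\big)^w, \tag{5.6}$$
using bases of the graded lattices. This is an integral polynomial of degree $e=|H|^2/2$. The same expression in orthonormal bases equals $\pm p(N)Y^{-e}$. Therefore $|p(N)|\lesssim(Y|N|)^e$. If a positive multiple of $N$ forms a horizontal pair with $H$, then
$$Y\Phi(N)=c_H|p(N)|^{1/e}, \tag{5.7}$$
where $c_H>0$ depends only on the spectrum of $H$.

By Steps 1 and 2, equation (5.7) holds asymptotically for $N(B_k)$ along a subsequence. The non-zero values of $p$ on logarithms of monodromy are bounded away from zero. Hence $\log Y\Phi(B_k)$ is bounded below along this subsequence. By (5.5), it converges, and $\delta_k\to0$. In particular,
$$Y(B_k)\alpha_k\asymp1,\qquad\alpha_{k+1}\asymp\alpha_k,\qquad\omega_k=o(\alpha_k).$$
From here on the constants may depend on the ray.

*Step 4: a side branch cannot be small.* Suppose that $B_k$ has a second child, with $k$ large. Let $E$ be the smallest intermediate disc containing $S\cap B_k$. It is tight, with area $\asymp\alpha_k$. At distance $o(1)$ from $\partial E$ there is a tight disc $E'\subset E$ which is disjoint from $B_{k+1}$. Put $N=N(E)$ and $N'=N(E')$.

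Since $\delta_k$ and $\delta_{k+1}$ tend to zero, (5.3) and Step 1 apply to $E$. So, up to scale, $N$ is close to forming a horizontal pair with $H$.

At an exact horizontal pair $(N,H)$, every element of weight $2$ has the form $[X,N]$ with $X$ of weight zero. The derivative of $\log p$ in that direction is $\operatorname{tr}(HX)=\operatorname{tr}(N^*[X,N])$. Thus
$$d\log p_N(N')=\langle N,N'\rangle=|H|\,\Phi(N')$$
whenever $N'$ raises weights by at least $2$. By continuity and Theorem (5.2a), in our situation
$$|dp_N(N')|\asymp|p(N)|\,|N'|/|N|.$$

The left side is therefore non-zero. It is a rational number with bounded denominator, and $p(N)$ is bounded. Hence $|N'|\gtrsim\alpha_k$. But the monodromy of $E'$ is a product of monodromies of children other than $B_{k+1}$, transported along paths of bounded length. So $\omega_k\gtrsim\alpha_k$, contrary to Step 3. $\square$

We shall also need this theorem for the limiting objects in which the tubes have collapsed to edges.

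**Definition 5.8.** A *network* is a locally finite rooted tree without leaves, whose edges may be infinite, together with a lattice in $V$ and a continuous map to $\mathcal D$, such that:

1. each edge is parametrized as $y\mapsto e^{iyN}F$, where $N\in\mathfrak g$ is non-zero, nilpotent and horizontal, and all the $N$ are rational with a common denominator;
2. at each vertex other than the root, the incoming $N$ is the sum of the outgoing ones;
3. for the length element $|N_+|\,dy$, bounded sets contain finitely many vertices;
4. the area $\alpha=\int|N_+|^2dy$ of the subtree beyond an interior point of an edge is $\lesssim|N|$, where $|N|$ is measured at that point.

**Corollary 5.9.** *A ray in a network contains only finitely many branching vertices.*

*Proof.* Replace tight discs by subtrees, and children by the subtrees which begin at distance $d_0$. The norm of $N$ changes at a bounded exponential rate with respect to length. So (2) and (4) give $|N|\asymp\alpha$, as well as (4.3) and (5.3), where $q'(\psi)$ is now read as $q'(N_+)\,dy$.

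On an edge, formula (2.2) applied to the orbit $e^{zN}F$ gives $db/dy=\Phi(N)$ and
$$\frac{d\Phi}{dy}\le-\langle|\operatorname{ad}\xi|N_+,N_+\rangle,\qquad\frac d{dy}(Y\Phi)\le-Yq(N_+). \tag{5.10}$$
At vertices, $\Phi$ is additive. Hence Theorem (5.2) holds with no error term. The proof of Theorem (5.4) now applies unchanged, with $E$ and $E'$ taken just before and just after a branching vertex. $\square$

## §6. Long Annuli

The next lemma is a form of the nilpotent orbit theorem for an annulus of finite modulus. Put $\mu(y)=\min(y,L-y)$.

**Lemma 6.1.** *Let $\varphi$ be a horizontal holomorphic map from the strip $0<\operatorname{Im}z<L$ to $\mathcal D$, with $\varphi(z+1)=e^N\varphi(z)$ and $N$ nilpotent. Put*
$$F(y)=e^{i(y-L/2)N}\varphi(iL/2).$$
*There is a constant $y_0$ such that, whenever $\mu(y)\ge y_0$:*

- *(a) $|N|\lesssim1/\mu$ at height $y$, and $\varphi'$ differs there from the vector field defined by $N$ by $O(e^{-c\mu})$;*
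- *(b) $F(y)\in\mathcal D$, and $d(\varphi(iy),F(y))\lesssim e^{-c\mu}$;*
- *(c) $N$ is horizontal at $F(y)$ up to $O(e^{-cL})$.*

*Proof.* The Schwarz lemma and (4.2) show that $|\varphi'|$ and $|N|$ are $O(1/\mu)$. Let $z_0$ have height $y$. The periodic map $e^{-(z-z_0)N}\varphi(z)$ then stays in a fixed coordinate neighborhood of $\varphi(z_0)$ for $|\operatorname{Im}z-y|\le c\mu$. Its Fourier expansion shows that its derivative at $z_0$ is $O(e^{-c\mu})$. This proves (a).

Within unit distance of $\varphi(iy)$, the vector field defined by $iN$ has Lipschitz constant $O(1/\mu)$. By Gronwall's inequality, the distance in (b) is
$$\lesssim\int_\mu^{L/2}e^{-cu}(u/\mu)^C\,du.$$
This proves (b).

By (a), $N$ is horizontal at $F(L/2)$ up to $O(e^{-cL})$. Conjugation by $e^{i(y-L/2)N}$ fixes $N$ and distorts the Hodge norms by at most $L^C$. This proves (c). $\square$

## §7. Adapted Lattices

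In this section and the next, implied constants may depend on the sequence. We freely translate pairs $(F,\Lambda)$ by elements of $G$.

**Definition 7.1.** A sequence $(F,\Lambda)$ with $F\to\hat F$ is *adapted* if the following data exist:

- horizontal pairs $(N_j,H_j)$ at $\hat F$, for $1\le j\le m$, such that the $H_j$ commute and $[H_i,N_j]=2N_j$ for $i\le j$;
- sequences $t_j\to\infty$;
- bases $(e_i)$ of sublattices of bounded index in $\Lambda$, such that
$$\exp\Big(\tfrac12\sum_jt_jw_j(i)\Big)\,e_i\longrightarrow\hat e_i,$$
where $(\hat e_i)$ is a basis of $V$ and $H_j\hat e_i=w_j(i)\hat e_i$.

The *scale* of the sequence is $\epsilon=\exp(-\sum t_j)$.

We allow $m=0$. By Mahler's criterion, this means that the depth is bounded.

The next proof uses the method of leading weight components, as in Cattani, Deligne and Kaplan [CDK].

**Lemma 7.2.** *Let $(F,\Lambda)$ be adapted. Let $A\in\operatorname{End}(\bigwedge^rV)$ be a sequence of non-zero rational elements with bounded denominators, and suppose that $\hat A=\lim A/|A|$ lies in $\hat F^{-k}$. Then $|A|\gtrsim\epsilon^k$.*

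*If moreover $r=k=1$, $A\in\mathfrak g$ and $|A|\lesssim\epsilon$, then $\hat A$ has weight $2$ for every $H_j$ and commutes with every $N_j$.*

*Proof.* Put $F_j=e^{-iN_j}\hat F$. The operator $N_m$ raises $H_m$-weights, and $F_m$ is $H_m$-stable. So the component $A_m$ of $\hat A$ of lowest $H_m$-weight $w_m$ lies in $F_m^{-k}$. It is real, and therefore $w_m\le2k$ by (O1).

Both $N_m$ and $N_{m-1}$ raise $H_{m-1}$-weights. So the component of $A_m$ of lowest $H_{m-1}$-weight $w_{m-1}$ lies in $F_{m-1}^{-k}$, and $w_{m-1}\le2k$. Continuing, we find a non-zero joint component of $\hat A$ whose weights satisfy $w_j\le2k$ for all $j$.

Some matrix entry of $A$ with these weights is then non-zero. Hence
$$|A|\gtrsim\exp\Big(-\tfrac12\sum t_jw_j\Big)\ge\epsilon^k.$$

In the second case, this forces $w_j=2$ for all $j$, because $t_j\to\infty$. By (O2), $\hat A=A_m$ and $\hat A$ commutes with $N_m$. Its lowest $H_{m-1}$-weight is therefore $2$, and we continue in the same way. $\square$

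**Lemma 7.3.** *Let $\hat N\in\mathfrak g$ be horizontal at $\hat F$ and of weight $2$ for every $H_j$. Suppose that $e^{iy\hat N}\hat F\in\mathcal D$ for $0\le y\le y'$. Then $(N_j+y'\hat N,H_j)$ is a horizontal pair at $e^{iy'\hat N}\hat F$. In particular, a sequence converging to this point is adapted, with the same $H_j$, $t_j$ and $e_i$.*

*Proof.* By (O2), we have $e^{iy\hat N}\hat F=e^{i(N_j+y\hat N)}F_j$, and $N_j+y\hat N$ is a $(-1,-1)$-morphism of the split structure in (O1). The set of $y$ for which the assertion holds is open, since polarizing this structure is an open condition. It is closed by Definition (2.3). $\square$

**Theorem 7.4.** *Consider a sequence of annuli as in Lemma (6.1), carrying variations with $N\ne0$. Suppose that $(F(y_1),\Lambda)$ is adapted of scale $\epsilon$, where $y_0\le y_1=o(L)$. Suppose that $\epsilon L\to\infty$, and that $|N|\lesssim\epsilon$ at heights between $y_1$ and $L/2$. Then:*

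- *(a) The matrix of $N$ is constant in a basis of a sublattice of bounded index.*
- *(b) At height $L-L^{1/4}$ the sequence is adapted, of scale $\asymp1/L$. Its last horizontal pair has $\lim N/|N|$ as nilpotent element, up to a positive factor. The list $H_1,\dots,H_m$ is either unchanged, or extended by one element whose norm is smaller than $|H_m|$ (if $m>0$).*
- *(c) Suppose that the list is unchanged, and that each ratio $|e_i|/|e_k|$ which tends to zero at the start also tends to zero at the end. Then the new basis may be chosen to span the same sublattice as the old one.*

In (c), the norms at the end are those prescribed by the new values of the $t_j$.

*Proof.* By Lemmas (6.1c) and (7.2), the limit $\hat N=\lim N/\epsilon$ is non-zero, horizontal, and of weight $2$ for every $H_j$.

*The Jordan type.* We claim that $N$ and $\hat N$ have the same Jordan type. Otherwise $r=\operatorname{rank}N^k>\operatorname{rank}\hat N^k$ for some $k$. The element $A=\bigwedge^r(N^k)$ is then non-zero, of norm $o(\epsilon^{kr})$. By integrality its norm is $\gtrsim\epsilon^C$, and by Lemma (6.1c) it lies within $O(e^{-cL})$ of $F(y_1)^{-kr}$. Since $\epsilon L\to\infty$, the limit of $A/|A|$ lies in $\hat F^{-kr}$. This contradicts Lemma (7.2).

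*The matrix of $N$.* Give the matrix unit $e_k\mapsto e_i$ the degree $\frac12\sum_jt_j(w_j(i)-w_j(k))$. Let $\mathfrak n$ be the nilpotent algebra spanned by the units whose degree tends to $+\infty$.

In the basis $(e_i)$, write $N=N_0+N'$, where $N_0$ is the part of weight $(2,\dots,2)$. The entries of $N_0$ are bounded, hence constant. Since $|N'|=o(\epsilon)$, the degree of each non-zero entry of $N'$ exceeds $\sum t_j$ by an amount which tends to infinity.

Complete $N_0$ to a homogeneous rational $sl_2$-triple, with opposite element $N_0^-$. Then
$$\mathfrak{gl}_n=[\mathfrak{gl}_n,N_0]\oplus\ker\operatorname{ad}N_0^-.$$
Remove the components of $N'$ in the first summand by successive conjugations, in order of increasing degree. Each conjugation is by an element $e^X$, where $X\in\mathfrak n$ has bounded denominators and Hodge norm $o(1)$. It creates only terms of higher degree, so the process is finite.

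We arrive at a point of the Slodowy slice $N_0+\ker\operatorname{ad}N_0^-$. This slice meets the conjugacy class of $N_0$ only in $N_0$ [Sl]. Hence $N=uN_0u^{-1}$, where $u\in1+\mathfrak n$ has bounded denominators and tends to $1$ in the Hodge norm. The basis $e'=eu$ has the same limit as $e$, and in it $N$ has matrix $N_0$. This proves (a).

*The Hodge filtration.* The bound $|N|\lesssim\epsilon$ shows that $e^{iy\hat N}\hat F\in\mathcal D$ for all $y\ge0$. Choose an $sl_2$-triple $(\hat N,H,\hat N^-)$ in $\mathfrak g$ such that $H$ commutes with every $H_j$. By (O3), the points $y^{-H/2}e^{iy\hat N}\hat F$ converge to a point $F^\sharp$ at which $(\hat N,H)$ is a horizontal pair.

By Lemma (7.3), each $H_j$ belongs to a horizontal pair at all of these points, with the commutation relations of Definition (7.1). The nilpotent members of these pairs have constant norm. So the same holds at $F^\sharp$. If $m>0$, then
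$$\operatorname{tr}(H_mH)=2\operatorname{tr}(\hat N\hat N^-)=\operatorname{tr}H^2.$$
Therefore $|H|\le|H_m|$, with equality only if $H=H_m$.

The orbits of $G$ are open in the set of elements of $\mathfrak g$ of a given Jordan type [R]. So, after a translation tending to $1$, we may assume that $N=\epsilon\hat N$.

Write $F(y_1)=e^X\hat F$, where $X\to0$ lies in the subalgebra $\bigoplus_{p<0}\mathfrak g^{p,q}$ defined by the Deligne bigrading of $(W(\hat N),\hat F)$. The difference $e^{-\operatorname{ad}X}\hat N-\hat N$ lies in $\bigoplus_{p\le-2}\mathfrak g^{p,q}$, and its norm is comparable to $|[X,\hat N]|$. By Lemma (6.1c), $X$ lies within $O(e^{-cL})$ of $\ker\operatorname{ad}\hat N$, where the weights of $H$ are non-negative. Thus $\operatorname{Ad}(y^{-H/2})X\to0$ uniformly for $1\le y\le\epsilon L$.

Take $y=\epsilon(L-L^{1/4}-y_1)$. We conclude that
$$y^{-H/2}F(L-L^{1/4})\longrightarrow F^\sharp.$$
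By Lemma (6.1b), the same holds for $\varphi$.

*The lattice.* Make a constant rational change of the basis $e'$ inside each joint weight space, so that it becomes compatible with the weight filtration of $N_0$. Each new basis vector lies exactly in a step of $W(N)$, and the limit vectors give a basis of the graded space. After applying $y^{-H/2}$ and rescaling, the vectors therefore converge to their components of lowest $H$-weight. This proves (b), with $t_{m+1}=\log y$. If $H=H_m$, we add $\log y$ to $t_m$ instead, and no change of basis is needed.

Finally, write $u=\gamma u'$, where $\gamma\in1+\mathfrak n$ is integral and $u'\in1+\mathfrak n$ has bounded entries. Under the hypothesis of (c), $u'$ still tends to $1$ in the Hodge norm at the end of the annulus. Then $e\gamma=e'u'^{-1}$ is an adapted basis there, and it spans the original sublattice. $\square$

## §8. Proof of the Boundedness Theorem

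It suffices to show that, along the ultrafilter, $|S|$ is bounded and each local monodromy has a constant conjugacy class.

By Theorem (5.4) and König's lemma, the limit tree of §5 has finitely many rays. They partition $S$. Fix one ray $(B_k)$, and let $S'$ be the corresponding subset.

**The first annulus.** Choose $k$ beyond the last branching, and a point $s\in S'$. For $k'>k$, the ring $B_k-B_{k'}$ contains no singular point. Its modulus is at least the squared distance between its boundaries divided by its area, and this tends to infinity with $k'$.

Hence $S'$ is surrounded by a round annulus centered at $s$, free of singular points, whose outer circle touches $\partial B_k$ and whose modulus tends to infinity. The circle at height $y_0$ in this annulus separates $\partial B_k$ from $B_{k'}$ for some fixed $k'$. It therefore has bounded depth, and Theorem (7.4) applies with $m=0$.

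**Clusters.** Let $S'\subset S$ have at least two points. Choose $s\in S'$, and put $r=\max_{s'\in S'}|s'-s|$. Call $S'$ a *cluster of scale $\epsilon$*, where $\epsilon\to0$, if:

- the disc $|z-s|\le4r$ meets $S$ exactly in $S'$ and has area $\lesssim\epsilon$;
- the variation is adapted, of scale $\epsilon$, on the circle $|z-s|=2r$.

We use the following consequence of subharmonicity repeatedly. On a cylinder of circumference $1$ which has area $\lesssim\epsilon$ and no singular points, $|\psi|\lesssim\epsilon^{1/2}$ away from the ends. So a path of Euclidean length $O(\epsilon^{-1/4})$ there has Hodge length $o(1)$.

At the end of an annulus as in Theorem (7.4), the circle at height $L-2L^{1/4}$ has length $O(1/L)$. By Lemma (4.1), it bounds a disc of area $O(1/L)$. Together with the preceding remark, this shows that the enclosed subset of $S$ is a single point or a cluster of scale $\asymp1/L$.

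**Splitting a cluster.** Let $S'$ be a cluster of scale $\epsilon$, and apply Lemma (4.4) to the disc $E=\{|z-s|\le2r\}$. The tight discs $E_i$ lie at distance $o(1)$ from $\partial E$. By Lemma (7.2), each has area $\gtrsim\epsilon$, so their number is bounded. The ring $E-E_i$ has modulus $\gtrsim\alpha(E)^{-1/2}$, so $E_i$ has Euclidean diameter $o(r)$.

After rescaling by $1/r$, the set $S'$ therefore converges to a finite set with at least two points. This splits $S'$ into finitely many parts. Each part is surrounded by a round annulus, free of singular points, with outer radius $\asymp r$ and modulus $L\to\infty$. If the part is a single point, we truncate the annulus so that $\epsilon L\to\infty$.

The outer ends of these annuli are joined to $\partial E$ by paths of length $o(1)$. The same is true of the circles at height $y_1=\min(L/2,\epsilon^{-1/4})$. By Lemmas (4.4) and (7.2), the monodromy $N$ of each annulus has norm $\asymp\epsilon$ at its outer end and $\lesssim\epsilon$ throughout. The limits $\hat N=\lim N/\epsilon$ are horizontal and have weight $2$ for every $H_j$. Their sum is $\lim N(E)/\epsilon$.

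There are two kinds of annuli.

- If $\epsilon L$ is bounded, we call the annulus *short*. By Lemma (6.1), its image converges to a segment of the orbit $e^{iy\hat N}\hat F$. By Lemma (7.3), the enclosed part is a cluster with the same $H_j$, $t_j$ and $e_i$.
- If $\epsilon L\to\infty$, we call it *long*. By Theorem (7.4), the enclosed part is a single point or a cluster of smaller scale.

Iterating, we obtain a locally finite tree $\mathcal T$. Its edges are annuli, its leaves are singular points, and each cluster has at least two children. We claim that $\mathcal T$ is finite. Otherwise it contains an infinite path.

**Case 1: the path contains finitely many long annuli.** Start after the last one. Take all the descendants reached through short annuli, and replace each long annulus leaving them by an infinite edge $e^{iy\hat N}\hat F$. Contract the edges for which $\epsilon L\to0$. We check that this is a network for the lattice spanned by the $\hat e_i$.

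The matrix of each $\hat N$ is the part of weight $(2,\dots,2)$ of the matrix of $N$ in the fixed basis $(e_i)$. So these matrices have a common denominator, which gives condition (1). Condition (2) was verified above.

Within a bounded distance, the norms $|\hat N|$ are bounded below. Disjoint parts of $S'$ lie in disjoint discs of area $\gtrsim|N|$, and the total area is $\lesssim\epsilon$. This gives condition (3). Condition (4) follows by applying $\alpha\lesssim\ell$ to the circles of an annulus, whose lengths are given by Lemma (6.1a).

The path now defines a ray with infinitely many branching vertices. This contradicts Corollary (5.9).

**Case 2: the path contains infinitely many long annuli.** The numbers $|H_j|^2$ are decreasing positive integers, so the list $H_1,\dots,H_m$ is eventually constant. From then on only $t_m$ changes, and it increases. Hence each ratio $|e_i|/|e_k|$ can cease to tend to zero at most once. By Theorem (7.4c), we may assume that the index of the sublattice is constant as well. The matrices of all the $\hat N$ along the path then have a common denominator.

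Use the flag of $H_m$, and let $p$ be the polynomial (5.6), computed in the basis $(\hat e_i)$. Consider two consecutive long annuli on the path, with limits $\hat N$ and $\hat N'$. The clusters between them form part of a network, as in Case 1.

At the end of the first annulus, $Y\Phi=c_H|p(\hat N)|^{1/e}$ by (5.7) and Theorem (7.4b). By (5.10), $Y\Phi$ does not increase along edges. It decreases strictly at each vertex of the path, because $\Phi$ is additive and is positive on every edge by Theorem (5.2a). Along the second annulus it tends to $c_H|p(\hat N')|^{1/e}$. Therefore
$$|p(\hat N')|<|p(\hat N)|.$$
We obtain an infinite decreasing sequence of positive rational numbers with a common denominator, which is impossible.

Thus $\mathcal T$ is finite, and $|S'|$ is bounded. This proves part (a) of Theorem (3.1). Each singular point lies at the end of a long annulus, so part (b) follows from Theorem (7.4a). $\square$
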